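# Symbiotic gap solitons in all bandgaps: existence and symmetry-breaking instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two nonlinear Schrödinger equations with a common periodic potential, coupled by repulsive cross-phase modulation (XPM) and containing no self-phase modulation (SPM). Symbiotic gap solitons (GSs) of this system were previously found numerically in the two lowest bandgaps. We prove that they exist for every pair of propagation constants taken from any two finite bandgaps, equal or different, for any bounded periodic potential in one, two or three dimensions. In one dimension (1D), no other pair admits an exponentially localized soliton. We also prove that symmetric GSs of arbitrary shape are unstable near one edge of every bandgap in 1D and 2D, and above a critical power in 1D. In a cosine lattice of any depth, a fundamental symmetric GS in the $n$-th bandgap has at least $n-1$ symmetry-breaking unstable modes. All these instabilities have real growth rates and persist in the nonlinear evolution.

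## 1. Introduction

A periodic potential allows a self-repulsive medium to carry bright solitons, whose propagation constants lie in finite bandgaps of the linear spectrum [1]. For a single component, existence of GSs in every bandgap is well established [2]. Their stability has been analyzed asymptotically near band edges [3] and numerically inside the gaps [4].

With two components, GSs can be supported by the mutual repulsion alone. Gubeskys, Malomed and Merhasin [5] constructed such states in 1D and 2D, numerically and with a Gaussian ansatz. They distinguished intra-gap and inter-gap solitons, whose components belong to the same or to different bandgaps. Roeksabutr, Mayteevarunyoo and Malomed [6] computed the 1D families in the first two bandgaps of the lattice $-6\cos 2x$. They found that symmetric solitons lose stability to symmetry-breaking perturbations above the power $P\approx7.19$, that is, for propagation constants $k<1.05$. This range includes the whole second bandgap.

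To our knowledge, these findings have not been proved. Mederski's existence theorem for periodic systems [7] requires a convex nonlinear energy density that grows superquadratically in every direction. The XPM density $U^2V^2$ is not convex, and it vanishes on spatially separated components of any amplitude. Related indefinite systems have been treated with self-interaction terms present [8]. As for stability, the Jones–Grillakis criterion [9] compares the numbers of negative directions of two operators, and both numbers are infinite for a GS. Marangell, Susanto and Jones [10] overcame this difficulty for a class of scalar solitons in piecewise-constant media.

This work treats all bandgaps and arbitrary lattice depths. The main existence result, Theorem 2, states that a symbiotic GS exists whenever both propagation constants lie in finite bandgaps. The main instability result, Theorem 1, extends the symmetry-breaking and critical-power findings of Ref. [6] to general lattices. It also shows that a non-oscillatory growing mode is present, whereas Ref. [6] describes the instability as oscillatory. We give sufficient conditions for instability only, and do not prove stability of any soliton.

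Section 2 sets up the model. In Section 3, real growth rates are related to the spectrum of a compact operator. Section 4 proves the two theorems, first for symmetric and then for asymmetric solitons, and Section 5 lists what remains open.

## 2. The model

We consider the system

$$
iu_z=\mathcal Hu+|v|^2u,\qquad iv_z=\mathcal Hv+|u|^2v,\qquad \mathcal H=-\tfrac12\Delta+W(x), \tag{1}
$$

with $x\in\mathbb R^d$, $d\le3$. The potential $W$ is real, bounded and $\pi$-periodic in each coordinate, with infimum $W_{\min}$. The model of Ref. [6] has $d=1$ and $W=-\varepsilon\cos2x$.

The spectrum $\Sigma$ of $\mathcal H$ consists of bands and contains no eigenvalues [11]. A *finite bandgap* is a bounded component $(a,b)$ of $\mathbb R\setminus\Sigma$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and inner product, and $H^1,H^2$ for Sobolev spaces.

Stationary solutions $u=e^{-i\mu_1z}U$, $v=e^{-i\mu_2z}V$ satisfy

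$$
(\mathcal H-\mu_1+V^2)U=0,\qquad(\mathcal H-\mu_2+U^2)V=0. \tag{2}
$$

The propagation constants of Ref. [6] are $k=-\mu_1$ and $q=-\mu_2$. A *soliton* is a nonzero real solution with $U,V\in H^2$, and its power is $P=\|U\|^2+\|V\|^2$. Neither component can vanish identically, since the other would be an eigenfunction of $\mathcal H$. If $\mu_1,\mu_2\notin\Sigma$, each component is an eigenfunction for an isolated eigenvalue of a Schrödinger operator. It therefore decays exponentially [12, Theorem C.3.4], and so does its gradient.

A *symmetric* soliton has $U=V$ and $\mu_1=\mu_2=\mu\in(a,b)$. With $L=\mathcal H-\mu$, it obeys

$$
LU+U^3=0,\qquad U^2\le\Lambda\equiv\mu-W_{\min}. \tag{3}
$$

The bound follows on multiplying the equation by $\operatorname{sgn}(U)\,(|U|-\sqrt\Lambda)_+$ and integrating.

We perturb such a soliton as $u=e^{-i\mu z}(U+w_++w_-)$, $v=e^{-i\mu z}(U+w_+-w_-)$. The linearized equations decouple. For modes proportional to $e^{\gamma z}$ with real $\gamma>0$, they become

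$$
(L-i\gamma)w_-=U^2\,\overline{w_-}, \tag{4}
$$

$$
(L+2U^2-i\gamma)w_+=-U^2\,\overline{w_+}. \tag{5}
$$

Nonzero $H^2$ solutions of Eqs. (4) and (5) will be called *growing modes*. Those of Eq. (4) are *symmetry-breaking*. Modes are counted by linear independence over $\mathbb R$.

A growing mode implies orbital instability in $H^2$ for the full system (1). To see this, take the time-one map in the rotating frame, which is smooth near the soliton because $H^2$ is an algebra. Remove the two phase symmetries by rotating each component so that $\operatorname{Im}\int Uu=\operatorname{Im}\int Uv=0$. The reduced map has a fixed point, and its derivative there has the eigenvalue $e^\gamma>1$. A fixed point of a $C^2$ map in a Banach space is unstable if the derivative has spectral radius greater than one [13, Theorem 5.1.5].

## 3. The Birman–Schwinger reduction

For a symmetric soliton, define the compact self-adjoint operator

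$$
K=UL^{-1}U .
$$

A number $\kappa\ne0$ is an eigenvalue of $K$ exactly when

$$
(L+sU^2)f=0,\qquad s=-1/\kappa, \tag{6}
$$

has a nonzero solution $f\in H^2$. The eigenfunction is then $Uf$. In particular, Eq. (3) gives $KU^2=-U^2$.

The next lemma plays the role of the Jones–Grillakis count. Its proof uses the description of singular values of complex symmetric operators by an antilinear eigenvalue problem, see Ref. [14].

**Lemma 1.** *(a) If $K$ has $j$ eigenvalues with $|\kappa|>1$, counted with multiplicity, there are at least $j$ symmetry-breaking growing modes. (b) If $K$ has an eigenvalue in $(-1,-1/3)$, Eq. (5) has a growing mode.*

*Proof.* (a) Regard complex $L^2$ as a real Hilbert space, and put

$$
T_\gamma h=U(L-i\gamma)^{-1}U\bar h .
$$

This operator is compact. It is symmetric because $\int f\,(L-i\gamma)^{-1}g=\int g\,(L-i\gamma)^{-1}f$. It is norm-continuous in $\gamma\ge0$, and $\|T_\gamma\|\le\Lambda/\gamma$. If $T_\gamma h=h$, then $w=(L-i\gamma)^{-1}U\bar h$ satisfies $Uw=h$, and hence solves Eq. (4).

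If $Kh=\kappa h$ with real $h$, then $T_0h=\kappa h$ and $T_0(ih)=-\kappa\, ih$. Thus $T_0$ has at least $j$ eigenvalues greater than 1. By the min-max principle, the $j$ largest eigenvalues of $T_\gamma$ are continuous in $\gamma$. They tend to zero as $\gamma\to\infty$, so each equals 1 at some $\gamma>0$. If several do so at the same $\gamma$, the eigenspace has the corresponding dimension.

(b) Apply the same argument to $T^+_\gamma h=-U(L+2U^2-i\gamma)^{-1}U\bar h$ for $\gamma>0$. Since $T_\gamma^+(ih)=-iT_\gamma^+h$, the largest eigenvalue equals the norm. It suffices to show that this norm exceeds 1 for small $\gamma$.

Let $f$ solve Eq. (6) with $1<s<3$. If $L+2U^2$ is invertible, then $Uf$ is an eigenfunction of $U(L+2U^2)^{-1}U$ with eigenvalue $1/(2-s)$, whose modulus exceeds 1. Otherwise $L+2U^2$ has a normalized real null vector $f_0$, and $Uf_0\neq0$ because $L$ is invertible. In that case

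$$
\operatorname{Im}\langle(L+2U^2-i\gamma)^{-1}U^2f_0,\,U^2f_0\rangle\ge\|Uf_0\|^4/\gamma,
$$

so $\|T_\gamma^+\|\to\infty$ as $\gamma\to0$. ∎

In 1D, eigenvalues of $K$ can be counted from a single nodal interval of the soliton.

**Lemma 2.** *Let $d=1$, and let $U$ have no zeros in $I=(x_1,x_2)$. If $\mathcal H-U^2$ on $I$, with Dirichlet conditions, has $j$ eigenvalues below $\mu$, then there are at least $j-1$ symmetry-breaking growing modes.*

*Proof.* Assume $U>0$ on $I$. Since $\mu$ is in a gap and $U^2$ decays exponentially, Eq. (6) has solutions $f^\pm$ that decay at $\pm\infty$, depend smoothly on $s$, and equal $U$ at $s=1$. Introduce continuous Prüfer angles by

$$
f^\pm=\varrho_\pm\sin\vartheta^\pm,\qquad (f^\pm)'=\varrho_\pm\cos\vartheta^\pm,
$$

with $\vartheta^+(1,x)=\vartheta^-(1,x)\in(0,\pi)$ on $I$. Differentiating Eq. (6) in $s$ gives

$$
\varrho_-^2\,\partial_s\vartheta^-=-2\int_{-\infty}^xU^2(f^-)^2\le0,\qquad
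\varrho_+^2\,\partial_s\vartheta^+=2\int_x^{\infty}U^2(f^+)^2\ge0 .
$$

Hence $\vartheta^-(-1,x_1)\ge0$ and $\vartheta^+(-1,x_2)\le\pi$.

By Sturm's theorem and the hypothesis, the solution for $s=-1$ with angle 0 at $x_1$ has angle greater than $j\pi$ at $x_2$. Solutions of the first-order angle equation do not cross, so $\vartheta^-(-1,x_2)>j\pi$.

The difference $\vartheta^--\vartheta^+$ at $x_2$ thus exceeds $(j-1)\pi$ at $s=-1$ and vanishes at $s=1$. It takes each of the values $\pi,\dots,(j-1)\pi$ at some $s\in(-1,1)$. At such points $f^+$ and $f^-$ are proportional, so Eq. (6) has a localized solution, and $s\ne0$ because $\mu\notin\Sigma$. Lemma 1(a) now applies. ∎

## 4. Results of the analysis

### 4.1. Symmetric solitons

For the cosine lattice, we call a symmetric soliton *fundamental* if it has no zeros in the cell $|x|<\pi/2$. This definition formalizes the single-peak profiles considered in Ref. [6], and imposes no condition on parity or on the tails.

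**Theorem 1.** *Consider symmetric solitons with $\mu$ in a finite bandgap $(a,b)$.*

*(i) For $d=1,2$ there is $\mu_*\in(a,b)$, depending only on $W$ and the gap, such that every symmetric soliton with $\mu>\mu_*$ has a symmetry-breaking growing mode.*

*(ii) For $d=1$, every symmetric soliton with*

$$
P>\frac{18\,(\mu-W_{\min})}{\sqrt{b-\mu}} \tag{7}
$$

*has a growing mode. Hence, throughout the gap, all symmetric solitons with $P>P_*=18(\mu_*-W_{\min})/\sqrt{b-\mu_*}$ are unstable.*

*(iii) Let $W=-\varepsilon\cos2x$ with any $\varepsilon>0$. Every fundamental symmetric soliton in the $n$-th finite bandgap has at least $n-1$ symmetry-breaking growing modes. For $\varepsilon=6$, it has at least one whenever $k=-\mu<2197/2650\approx0.829$.*

**The upper edge of the gap: proof of (i).** The mechanism is the binding by a weak attractive potential in one and two dimensions [15]. Here it must be made uniform over all solitons.

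Let $\mu\ge(a+b)/2$, and suppose there is no symmetry-breaking growing mode. Then $K\le1$ by Lemma 1(a). Let $\mathcal R$ be the negative part of $L^{-1}$, so that

$$
|L|^{-1}=L^{-1}+2\mathcal R,\qquad 0\le\mathcal R\le(\mu-a)^{-1}.
$$

It follows that $U|L|^{-1}U\le C_1\equiv1+4(b-W_{\min})/(b-a)$. Equivalently,

$$
\|Ug\|^2\le C_1\langle|L|g,g\rangle\qquad\text{for all }g\in H^2. \tag{8}
$$

On the other hand, the soliton cannot be small. From

$$
\|U^2\|^2=-\langle KU^2,U^2\rangle\le\langle\mathcal RU^3,U^3\rangle\le\frac{\max U^2}{\mu-a}\,\|U^2\|^2
$$

we get $\max U^2\ge(b-a)/2$. By Eq. (3), $U$ and $\Delta U$ are bounded uniformly over all solitons in the gap, and therefore so is $\nabla U$. Hence $U^2\ge(b-a)/8$ on some ball $B(x_0,r_0)$, where $r_0$ depends only on $W$ and the gap.

Let $\phi$ be a Bloch wave with $\mathcal H\phi=b\phi$. Both $\phi$ and $\nabla\phi$ are bounded. Unique continuation and the periodicity of $|\phi|$ give

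$$
m_0\equiv\min_y\int_{B(y,r_0)}|\phi|^2>0 .
$$

Because $d\le2$, for any $\tau>0$ there is a real $\xi\in C_c^\infty$ that equals 1 on $B(0,r_0)$ and satisfies $\|\nabla\xi\|+\|\Delta\xi\|\le\tau$. In 1D one dilates any cutoff, and in 2D one dilates a smoothed logarithmic cutoff. For $g=\xi(x-x_0)\phi(x)$,

$$
\langle(\mathcal H-b)g,g\rangle=\tfrac12\int|\nabla\xi(x-x_0)|^2|\phi|^2\le C\tau^2,\qquad\|(\mathcal H-b)g\|\le C\tau .
$$

Every $E\in\Sigma$ satisfies $E\le a$ or $E\ge b$, so

$$
|E-\mu|\le(b-\mu)+(E-b)+\frac{2(E-b)^2}{b-a}.
$$

The spectral theorem and Eq. (8) now yield

$$
\tfrac18(b-a)\,m_0\le C'\left[(b-\mu)\|\xi\|^2+\tau^2\right],
$$

with $C'$ independent of $U$, $\mu$ and $\xi$. Fix $\tau$ so that $C'\tau^2\le(b-a)m_0/16$. The inequality then bounds $b-\mu$ below by a positive constant, which proves (i). ∎

**The critical power: proof of (ii).** Suppose there is no growing mode. By Lemma 1, the spectrum of $K$ lies in $\{-1\}\cup[-1/3,1]$. The eigenvalue $-1$ is simple, because the second-order equation (6) has at most one localized solution up to a factor. Thus $1+K\ge2/3$ on the orthogonal complement of $U^2$.

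Choose the origin so that $\int xU^4\,dx=0$. Put $f=xU$, $h=xU^2$ and $p=\|U\|^2=P/2$. Then $h\perp U^2$. Equation (3) gives $(L+U^2)f=-U'$, that is, $Lf+Uh=-U'$. This leads to an identity of the dipole sum-rule type:

$$
\langle L^{-1}U',U'\rangle=\langle f,(L+U^2)f\rangle+\langle h,(1+K)h\rangle=\frac p2+\langle h,(1+K)h\rangle. \tag{9}
$$

We have $L^{-1}\le(b-\mu)^{-1}$ and $\|U'\|^2=2\int(\mu-W-U^2)U^2\le2\Lambda p$. Equation (9) therefore implies

$$
\|h\|^2\le\frac{3\Lambda p}{b-\mu}. \tag{10}
$$

Now split $\int U^2$ at $|x|=r$. Using $U^2\le\Lambda$ inside and the Cauchy–Schwarz inequality outside gives

$$
p\le2r\Lambda+\|h\|\sqrt{2/r}.
$$

The choice $r=p/(6\Lambda)$ yields $p^3\le27\Lambda\|h\|^2$. Together with Eq. (10), this gives $p\le9\Lambda/\sqrt{b-\mu}$, contradicting Eq. (7).

The last assertion of (ii) follows from (i), since the right-hand side of Eq. (7) increases with $\mu$. ∎

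**Fundamental solitons: proof of (iii).** The Dirichlet eigenfunctions of $\mathcal H$ on $I=(-\pi/2,\pi/2)$ are the Mathieu functions $\mathrm{se}_j(x+\pi/2)$, $j\ge1$. For every $\varepsilon>0$, the ordering of the Mathieu characteristic values [16] places the $j$-th of these eigenvalues at the lower edge of the $j$-th finite bandgap. For $\mu$ in the $n$-th gap, $\mathcal H$ thus has $n$ Dirichlet eigenvalues below $\mu$, and $\mathcal H-U^2$ has at least as many. Lemma 2 proves the first claim.

For the second claim, let $\varepsilon=6$, $k\le5/6$ and $U>0$ on $I$. We first bound $U$ below by

$$
\psi=\sqrt{9/2-k}\,\cos^3x .
$$

With $y=\cos^2x$, direct substitution gives

$$
\frac{L\psi+\psi^3}{\psi}=\frac{1-y}{y}\Big[-3+\big(\tfrac{15}2+k\big)y-\big(\tfrac92-k\big)(y^2+y^3)\Big].
$$

The bracket increases with $k$, and at $k=5/6$ it equals $\tfrac13[-9+25y-11(y^2+y^3)]$. The convex function $11(y^2+y^3)$ lies above its tangent at $y=3/5$, which is $25.08y-8.712$. Hence the bracket is negative, and $L\psi+\psi^3\le0$.

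Suppose that $\psi>U$ on a maximal subinterval of $I$. There,

$$
(\psi'U-U'\psi)'\ge2\psi U(\psi^2-U^2)>0 .
$$

At the ends of the subinterval $\psi=U$, so $\psi'U-U'\psi=U(\psi-U)'$. This is nonnegative at the left end and nonpositive at the right end, a contradiction. Therefore $U\ge\psi$ on $I$.

The second Dirichlet eigenvalue of $\mathcal H-U^2$ is then at most that of $\mathcal H-\psi^2$. The latter operator is even, so its second eigenvalue is the lowest odd one. We estimate it with the trial function $\zeta=\sin x\cos^4x$, for which $\zeta''/\zeta=12/y-25$.

Under the normalized weight $\zeta^2dx$, the variable $y$ has the beta distribution with parameters $(9/2,3/2)$. The averages of $y^{-1}$, $y$ and $y^3$ are $10/7$, $3/4$ and $429/896$. Since $W=6-12y$, the Rayleigh quotient is

$$
\frac{55}{14}-3-\frac{429}{896}\Big(\frac92-k\Big).
$$

It is smaller than $\mu=-k$ exactly when $k<2197/2650$, a number less than $5/6$. Lemma 2 with $j=2$ completes the proof. ∎

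The bound $0.829$ may be compared with the numerical border $k\approx1.05$ of Ref. [6]. It covers the values $k=0$, $-2$ and $-3.5$ used there as examples of instability. The modes found here grow without oscillation, although additional complex eigenvalues are not excluded.

Each growth rate is an isolated eigenvalue, because the essential spectrum of the linearization is imaginary. Linear instability therefore persists for asymmetric solitons whose profiles (in the uniform norm) and propagation constants are sufficiently close to those of a soliton covered by Theorem 1.

### 4.2. Asymmetric solitons of the intra- and inter-gap types

The two types can be treated together.

**Theorem 2.** *Let $d\le3$. For every $\mu_1$ and $\mu_2$ in finite bandgaps of $\mathcal H$, the same or different, Eqs. (2) have an exponentially localized soliton. There is no soliton if $\mu_1$ or $\mu_2$ is at most $\inf\Sigma$. For $d=1$, an exponentially localized soliton exists if and only if both $\mu_1$ and $\mu_2$ lie in finite bandgaps.*

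We use approximation by periodic problems, as in Ref. [2], together with a standard minimax principle. The new steps are a lower energy bound on a specially chosen subspace and an amplitude bound. Both rely on the additivity of quadratic forms over non-overlapping functions, a fact familiar from the theory of strongly competing systems [17].

**The periodic problem.** Assume $\mu_1\le\mu_2$, and work with real functions on the torus $\mathbb T_N=\mathbb R^d/N\pi\mathbb Z^d$. The spectrum of $\mathcal H$ on $\mathbb T_N$ is discrete and contained in $\Sigma$. Let $\Pi_j$ be its spectral projector below $\mu_j$, of finite rank $n_j$, and put

$$
Q_j(f)=\int\Big[\tfrac12|\nabla f|^2+(W-\mu_j)f^2\Big].
$$

There are constants $0<c\le1/2$, $A$ and $C$, independent of $N$, such that

$$
Q_j(f)\ge c\|f\|_{H^1}^2-A\|\Pi_jf\|^2, \tag{11}
$$

$$
\|[\Pi_j,\chi]\|\le C\big(\|\nabla\chi\|_\infty+\|\Delta\chi\|_\infty\big)\qquad\text{for smooth }\chi. \tag{12}
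$$

To obtain Eq. (11), take a convex combination of $Q_j(f)\ge\frac12\|\nabla f\|^2-C\|f\|^2$ and the spectral bound

$$
Q_j(f)\ge\operatorname{dist}(\mu_j,\Sigma)\|f\|^2-C\|\Pi_jf\|^2 .
$$

To obtain Eq. (12), write $\Pi_j$ as an integral of the resolvent over a fixed contour that avoids $\Sigma$. Then use $[\mathcal H,\chi]=-\nabla\chi\cdot\nabla-\frac12\Delta\chi$ and the uniform boundedness of the resolvent from $L^2$ to $H^1$.

**A local inequality.** For each ball $B$ centered at the origin, there is $C_B$ such that

$$
Q_2(f)+Q_2(g)+A\|\Pi_2(f+g)\|^2+C_B\int|fg|\ \ge\ \frac c2\big(\|f\|_{H^1}^2+\|g\|_{H^1}^2\big) \tag{13}
$$

for all $f,g\in H^1_0(B)$ and all $N$ for which $B$ embeds in $\mathbb T_N$.

Suppose not. Then there are tori $\mathbb T_{N_n}$ and functions $f_n,g_n$ with $\|f_n\|_{H^1}^2+\|g_n\|_{H^1}^2=1$ that violate Eq. (13) with $C_B=n$. It follows that $\int|f_ng_n|\to0$. Along a subsequence, $f_n\to f$ and $g_n\to g$ weakly in $H^1_0(B)$ and strongly in $L^2$, with $fg=0$.

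The gradient of an $H^1$ function vanishes almost everywhere on its zero set, so $\nabla f\cdot\nabla g=0$ as well. Thus $Q_2(f)+Q_2(g)=Q_2(f+g)$, and

$$
t\equiv\|f\|_{H^1}^2+\|g\|_{H^1}^2=\|f+g\|_{H^1}^2\le1 .
$$

Weak convergence then gives

$$
Q_2(f_n)+Q_2(g_n)=Q_2(f+g)+\tfrac12(1-t)+o(1).
$$

Moreover, $\|\Pi_2(f_n+g_n)\|=\|\Pi_2(f+g)\|+o(1)$, with the projector of $\mathbb T_{N_n}$ on both sides. By Eq. (11), the left-hand side of Eq. (13) is at least $ct+\frac12(1-t)+o(1)\ge c+o(1)$. This contradicts its being less than $c/2$.

**A subspace on which the energy is bounded below.** Since $\mu_1>\inf\Sigma$, we can fix $\varphi\in C_c^\infty(\mathbb R^d)$ with $Q_1(\varphi)<0$. Put $e=\Pi_1\varphi$. By Eq. (11), $\|e\|^2\ge-Q_1(\varphi)/A>0$ for all large $N$.

By dilating a fixed pair of smooth functions, choose $\theta,\chi$ with $\theta^2+\chi^2=1$, such that $\theta=1$ for $|x|\le\ell$ and $\theta=0$ for $|x|\ge2\ell$. Take $\ell$ large enough that $\chi\varphi=0$. Set

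$$
\tilde\theta(x)=\theta(x/2),\qquad\tilde\chi(x)=\chi(x/2),\qquad B=\{|x|<5\ell\}.
$$

For $N$ large enough that $B$ embeds in the torus, define

$$
Y=\big\{(u,v)\in H^1(\mathbb T_N)^2:\ \Pi_1u\in\mathbb Re,\quad\Pi_2(v+\theta u)=0\big\}. \tag{14}
$$

This subspace is given by $n_1+n_2-1$ linear conditions. The term $\theta u$ is what allows the repulsion to control the remaining negative direction $e$.

Let $(u,v)\in Y$. In the following estimates, $C$ depends on neither $\ell$ nor $N$. Since $\chi e=[\chi,\Pi_1]\varphi$, Eq. (12) gives $\|\chi e\|\le C\|e\|/\ell$. Also,

$$
\theta u+\tilde\theta v=\tilde\theta(v+\theta u),\qquad\tilde\chi v=\tilde\chi(v+\theta u).
$$

Using Eqs. (12) and (14), we obtain

$$
\|\Pi_1(\chi u)\|+\|\Pi_2(\tilde\chi v)\|+\|\Pi_2(\theta u+\tilde\theta v)\|\le\frac C\ell\big(\|u\|+\|v\|\big). \tag{15}
$$

Next we use the localization identity

$$
Q_1(u)=Q_1(\theta u)+Q_1(\chi u)-\tfrac12\int\big(|\nabla\theta|^2+|\nabla\chi|^2\big)u^2,
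$$

and its counterpart for $Q_2(v)$ with $\tilde\theta,\tilde\chi$. Because $\mu_1\le\mu_2$, we have $Q_1(\theta u)\ge Q_2(\theta u)$. Apply Eq. (13) to $f=\theta u$, $g=\tilde\theta v$, and Eq. (11) to $\chi u$ and $\tilde\chi v$. The squared $H^1$ norms of the two pieces of each function sum to at least that of the function. With Eq. (15), this gives

$$
Q_1(u)+Q_2(v)\ge\Big(\frac c2-\frac C{\ell^2}\Big)\big(\|u\|_{H^1}^2+\|v\|_{H^1}^2\big)-C_B\int_B|uv| .
$$

Fix $\ell$ so that the first coefficient is nonnegative. Completing the square then yields

$$
Q_1(u)+Q_2(v)+\int u^2v^2\ \ge\ -\tfrac14C_B^2|B|\equiv-C_0\qquad\text{on }Y, \tag{16}
$$

with $C_0$ independent of $N$.

**Periodic solutions.** We add an auxiliary SPM term of strength $\eta=1/N$, and consider

$$
J(u,v)=Q_1(u)+Q_2(v)+\int\Big[u^2v^2+\frac\eta2(u^4+v^4)\Big]
$$

on $H^1(\mathbb T_N)^2$. This functional is even, $C^1$ and coercive. It satisfies the Palais–Smale condition, since $H^1(\mathbb T_N)$ embeds compactly in $L^4$ for $d\le3$.

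Let $c_m$ be the infimum of $\sup_SJ$ over closed symmetric sets $S\not\ni0$ of Krasnoselskii genus at least $m$. Clark's theorem [18] states that $c_m$ is a critical value if $-\infty<c_m<0$. We take $m=n_1+n_2$.

A small sphere in $\operatorname{Ran}\Pi_1\times\operatorname{Ran}\Pi_2$ has genus $m$, and $J<0$ on it. Hence $c_m<0$. Every set of genus at least $m$ meets $Y$, since otherwise the conditions in Eq. (14) would give an odd continuous map from it to $\mathbb R^{m-1}\setminus\{0\}$. Hence $c_m\ge-C_0$ by Eq. (16).

We thus have a nonzero solution of

$$
(\mathcal H-\mu_1)u=-v^2u-\eta u^3,\qquad(\mathcal H-\mu_2)v=-u^2v-\eta v^3. \tag{17}
$$

The right-hand sides are in $L^2$, so $u$ and $v$ are in $H^2$ and are continuous. Multiplying Eqs. (17) by $u$ and $v$ and integrating gives

$$
\int\Big[u^2v^2+\frac\eta2(u^4+v^4)\Big]=-J(u,v)\le C_0. \tag{18}
$$

**The limit $N\to\infty$.** Let $M=\max(\|u\|_\infty,\|v\|_\infty)$, $\tilde u=u/M$ and $\tilde v=v/M$. After a lattice translation, the maximum is attained in a fixed cell. Equations (17) become

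$$
(\mathcal H-\mu_1)\tilde u=-(uv)\tilde v-(\eta u^2)\tilde u,\qquad
(\mathcal H-\mu_2)\tilde v=-(uv)\tilde u-(\eta v^2)\tilde v .
$$

By Eq. (18), $\|uv\|^2\le C_0$ and $\|\eta u^2\|^2+\|\eta v^2\|^2\le2C_0\eta\to0$. Since $|\tilde u|,|\tilde v|\le1$ and $\mu_1,\mu_2\notin\Sigma$, the functions $\tilde u,\tilde v$ are bounded in $H^2(\mathbb T_N)$ uniformly in $N$.

Along a subsequence, they converge locally uniformly to $\tilde U,\tilde V\in H^2(\mathbb R^d)$, which are not both zero. The product $uv$ converges weakly in $L^2_{\rm loc}$ to some $G\in L^2(\mathbb R^d)$, and $M\to M_\infty\in[0,\infty]$. The limits satisfy

$$
(\mathcal H-\mu_1)\tilde U=-G\tilde V,\qquad(\mathcal H-\mu_2)\tilde V=-G\tilde U. \tag{19}
$$

Suppose $M_\infty=\infty$. Then $\tilde u\tilde v=uv/M^2\to0$, so $\tilde U\tilde V=0$. Where $\tilde U\ne0$, the right-hand side of the first of Eqs. (19) vanishes. Almost everywhere on the set $\tilde U=0$, the left-hand side vanishes, because the second derivatives of an $H^2$ function vanish almost everywhere on its zero set. Therefore $(\mathcal H-\mu_1)\tilde U=0$ on all of $\mathbb R^d$, which forces $\tilde U=0$. In the same way $\tilde V=0$, a contradiction.

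Thus $M_\infty$ is finite, and $G=M_\infty^2\tilde U\tilde V$. If $M_\infty=0$, Eqs. (19) would again force $\tilde U=\tilde V=0$. Consequently $(U,V)=M_\infty(\tilde U,\tilde V)$ is a nonzero $H^2$ solution of Eqs. (2). As noted in Section 2, both components are nonzero and decay exponentially.

**Nonexistence.** Let $\mu_1\le\inf\Sigma$. Both terms in the identity $Q_1(U)+\int U^2V^2=0$ on $\mathbb R^d$ are then nonnegative, so $UV=0$. Equations (2) become linear and have no nonzero $L^2$ solution.

Finally, let $d=1$ and $\mu_1\in\Sigma$, and suppose that $U$ and $V$ decay exponentially. The Floquet multipliers of $\mathcal H-\mu_1$ have modulus one, so its propagator from $t$ to $x$ has norm at most $C(1+|x-t|)$. Variation of constants from $+\infty$ gives

$$
|U(x)|\le C\int_x^\infty(1+t-x)\,V^2(t)\,|U(t)|\,dt .
$$

For large $x_1$, this implies $\sup_{x\ge x_1}|U|\le\frac12\sup_{x\ge x_1}|U|$. Hence $U$ vanishes on a half-line, and therefore everywhere, which is impossible for a soliton. The same arguments apply to $\mu_2$. This completes the proof of Theorem 2. ∎

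## 5. Conclusion

Repulsive XPM and a periodic potential are sufficient to support a two-component GS for every pair of propagation constants in finite bandgaps, in one, two and three dimensions. In 1D this determines the existence region of exponentially localized solitons completely.

For symmetric solitons, the compact operator $K$ detects non-oscillatory instabilities. It gives instability near the upper edge of every gap in 1D and 2D, and a critical power for each gap in 1D, for solitons of any shape. It also gives instability of fundamental solitons in all higher bandgaps of a cosine lattice of any depth.

Several questions remain open. Theorem 2 does not determine the shape of its solutions, or identify them with the branches computed in Refs. [5,6]. The thresholds in Theorem 1 are not claimed to be sharp. The stability regions reported in Ref. [6], and the instability of strongly asymmetric solitons reported there, still rest on numerical evidence.
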